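\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Lifespan for nematic director waves]
{Blow-up and lifespan of small solutions to the wave equations of nematic liquid crystals in three space dimensions}
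\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variational wave system with the Oseen--Frank energy in three space dimensions, for compactly supported perturbations of size $\ve$ of a constant director. Suppose that the splay constant differs from the bend constant and exceeds the twist constant. We prove, without symmetry, that the solution breaks down by the time $\exp((\tau_*+o(1))/\ve)$ whenever the splay part of the data is not zero. The number $\tau_*$ is computed from a radiation field. For axially symmetric data the twist constant may be arbitrary, and the bound is attained.
\end{abstract}
\maketitle

\section{Introduction}
We study the Cauchy problem for a field of unit vectors $n:[0,T)\times\R^3\to S^2$:
\begin{align}
&n\times\Bigl(\pa_t^2n-\sum_{j=1}^3\pa_{x_j}\frac{\pa{\mathcal W}}{\pa(\pa_{x_j}n)}+\frac{\pa{\mathcal W}}{\pa n}\Bigr)=0,\label{eq}\\
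&n=\bigl(u,\sqrt{1-|u|^2}\bigr),\quad u=\ve f_0,\quad \pa_tu=\ve f_1\qquad\text{at }t=0.\label{id}
\end{align}
Here $f_0,f_1\in C_0^\infty(\R^3;\R^2)$, $\ve>0$ is small, and
$$
2{\mathcal W}=K_1(\dv n)^2+K_2(n\cdot\curl n)^2+K_3|n\times\curl n|^2
$$
defines the Oseen--Frank energy. The positive numbers $K_1$, $K_2$, $K_3$ are the splay, twist and bend constants. The system describes the director of a nematic liquid crystal when inertia dominates viscosity (see Saxton \cite{Sa}, and Al\`\i\ and Hunter \cite{AH}). We denote by $T_\ve$ the lifespan of the smooth solution.

If $K_1=K_2=K_3$, then \eqref{eq} is the wave map equation. It satisfies the null condition, so that $T_\ve=\infty$ for small $\ve$ by Christodoulou \cite{Ch86} and Klainerman \cite{Kl}. If $K_1\ne K_3$, then weak splay waves formally obey the equation of Hunter and Saxton \cite{HS} (see also \cite{AH}), and Glassey, Hunter and Zheng \cite{GHZ} proved that plane waves can develop singularities. Plane waves do not decay, however, while the waves generated by \eqref{id} do. To our knowledge it has not been known whether $T_\ve$ can be finite for fixed $(f_0,f_1)$ and all small $\ve$. We show that this happens for every choice of the constants with $K_1\ne K_3$.

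Write $x=(x',x_3)$ and $\dv'u=\pa_{x_1}u_1+\pa_{x_2}u_2$. Let $u_0$ solve the linearized system
\begin{equation}\label{lin}
\pa_t^2u_0=K_2\Delta_{x'}u_0+(K_1-K_2)\nabla_{x'}\dv'u_0+K_3\pa_{x_3}^2u_0
\end{equation}
with data $(f_0,f_1)$. We put $x=DX$, where $D={\rm diag}(\sqrt{K_1},\sqrt{K_1},\sqrt{K_3})$. Then the splay $\dv'u_0$ solves the standard wave equation in $(t,X)$, and it has the radiation field
$$
\cF(s,\omega)=\lim_{t\to\infty}t\,(\dv'u_0)\bigl(t,(t+s)D\omega\bigr),\qquad (s,\omega)\in\R\times S^2.
$$
We define
\begin{equation}\label{tau}
H(s,\omega)=\frac{K_1-K_3}{2\sqrt{K_3}}\,\omega_3\,\cF(s,\omega),\qquad
\tau_*=\Bigl(\max_{\R\times S^2}H\Bigr)^{-1}.
\end{equation}
Lemma~\ref{choice} shows that $0<\tau_*<\infty$ in the situations below. We can now state the main theorem.

\begin{theorem}\label{main}
Suppose that $K_1\ne K_3$ and $K_1>K_2$. If $\dv'f_0$ or $\dv'f_1$ is not identically zero, then
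\begin{equation}\label{upper}
\limsup_{\ve\to+0}\ve\log T_\ve\le\tau_*.
\end{equation}
In particular, $T_\ve$ is finite for all small $\ve$.
\end{theorem}

No symmetry is required, and the maximum in \eqref{tau} may be degenerate. The condition $K_1>K_2$, which holds for the usual rod-like nematics, says that splay waves are the fastest ones.

The use of a radiation field as data for an asymptotic equation goes back to H\"ormander \cite{Ho87,Ho97} and John \cite{Jo}, who obtained lower bounds of the lifespan in this way. The closest blow-up results that we know in several dimensions concern radial solutions of the scalar model $\pa_t^2u=c(u)\dv(c(u)\nabla u)$; see Li, Witt and Yin \cite{LWY}, and Duan, Hu and Wang \cite{DHW}. Without symmetry, the formation of shocks was established by Alinhac \cite{Al99}, Christodoulou \cite{Ch07} and Speck \cite{Sp16,Sp18} (see also Klainerman, Wang, Yang and Yu \cite{KWYY}). At a shock the singular derivative behaves like $J^{-1}$, where $J$ is the Jacobian of a characteristic foliation. The system \eqref{eq} has an additional term which is quadratic in this derivative. The derivative then behaves like $J^{-1/2}$, and $J$ vanishes to second order in time.

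We follow \cite{Al99,Ch07} in using characteristic coordinates, and \cite{Ch07} in allowing the energy of the highest order to become singular. We take $J^{1/2}$ as an unknown, which is known to linearize the Hunter--Saxton equation (see Lenells \cite{Le}; compare also Bressan and Zheng \cite{BZ}). The resulting system has regular coefficients, but it loses a derivative. A good unknown in the spirit of Alinhac \cite{Al89} removes the loss, at the cost of a coefficient which is too singular for Gronwall's lemma. To deal with it we choose a domain of determinacy in which the singularity appears on a characteristic face. The coefficient can then be absorbed by a variant of the ghost weight of \cite{Al01} which concentrates at that face.

We do not prove the lower bound matching \eqref{upper} for general data. It does hold under a symmetry, which also removes the restriction on $K_2$. We call the data \emph{axially symmetric} if $f_j(Ox',x_3)=Of_j(x)$ for $j=0,1$ and all $O\in{\rm O}(2)$.

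\begin{theorem}\label{sharp}
Suppose that $K_1\ne K_3$, and let $K_2>0$ be arbitrary. For all axially symmetric $(f_0,f_1)\not\equiv0$ we have
$$\lim_{\ve\to+0}\ve\log T_\ve=\tau_*.$$
\end{theorem}

Section~\ref{Not} fixes the notation, and Section~\ref{Pre} treats the algebraic structure of \eqref{eq} and the linear problem. In Section~\ref{App} we introduce the characteristic coordinates and the approximate solution. Theorem~\ref{main} is deduced from an a priori estimate, Lemma~\ref{key}, in Section~\ref{Pf1}. Section~\ref{Pf2} contains the proof of Theorem~\ref{sharp}.

\section{Notation}\label{Not}
From now on we work in the variables $(t,X)$, with $\pa_0=\pa_t$ and $\pa_j=\pa_{X_j}$. The indices $\alpha,\beta$ run from $0$ to $3$, the indices $i,j$ run from $1$ to $3$, and repeated indices are summed. Variables used as subscripts denote derivatives. We write
$$r=|X|,\qquad \omega=(\omega',\omega_3)=X/r,\qquad s=r-t,$$
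and $\nabla_\omega$ is the gradient on $S^2$. We fix $M$ such that the data are supported in $\{|X|<M\}$.

For $N\in\R^4$ and $v\in\R^2$ we put $N\otimes v=(N_\alpha v)_\alpha\in(\R^2)^4=\R^8$. For $p=(p_\alpha)\in\R^8$ we put $Rp=\omega_jp_j\in\R^2$.

All constants are independent of $\ve$. In Sections~\ref{App} and~\ref{Pf1} a large integer $q$ and a time $S$ will appear. There $C_0$ denotes constants independent of both, and $C$ denotes constants which may depend on $q$ but not on $S$. The parameter $\ve$ is taken small after $q$ has been fixed.

\section{Preliminaries}\label{Pre}
We first write \eqref{eq} as a symmetric hyperbolic system. Let $K_*=\min K_j$. Adding the null Lagrangian $K_*\bigl({\rm tr}(\nabla n)^2-(\dv n)^2\bigr)$ to $2{\mathcal W}$ does not change the equation, and the sum is at least $K_*|\nabla n|^2$. Thus, in terms of $u$, the Lagrangian is $\frac12\pa_\alpha u\cdot B^{\alpha\beta}(u)\pa_\beta u$, where
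$$B^{00}=g,\qquad B^{0j}=B^{j0}=0,\qquad B^{ij}=-A^{ij}.$$
The $2\times2$ matrix $g$ and the $6\times6$ matrix $(A^{ij})$ are symmetric and positive definite. The equation becomes
\begin{equation}\label{second}
{\mathcal E}(u):=B^{\alpha\beta}(u)\pa_\alpha\pa_\beta u-Q_0(u;\pa u)=0,
\end{equation}
where, for $v\in\R^2$,
\begin{equation}\label{Q}
v\cdot Q_0(u;p)=\tfrac12p_\alpha\cdot(v\cdot\pa_u)B^{\alpha\beta}p_\beta-v\cdot(p_\alpha\cdot\pa_u)B^{\alpha\beta}p_\beta .
\end{equation}
For $p=\pa u$ we have $g\pa_tp_0-A^{ij}\pa_ip_j=Q_0$ and $A^{ij}(\pa_tp_j-\pa_jp_0)=0$. We abbreviate these equations as
\begin{equation}\label{first}
\sA^\alpha(u)\pa_\alpha p=Q(u;p),\qquad Q=(Q_0,0,0,0).
\end{equation}
The matrices $\sA^\alpha$ are symmetric, and $\sA^0$ is positive definite. We put $\sA(N)=N_\alpha\sA^\alpha$ and $B(N)=N_\alpha N_\beta B^{\alpha\beta}$.

The same reduction works in every chart of $S^2$. Hence smooth solutions exist locally, are unique, and have finite speed of propagation (see, e.g., \cite{Ma}). The usual energy estimate gives $\|\pa u\|_{H^k}\le C_k\ve$ for $t\le\ve^{-1/2}$ and small $\ve$. Since $\|u\|_{L^\infty}\le C\|\nabla u\|_{H^1}$, the nonlinear terms are $O(\ve^2)$ in Sobolev norms. Therefore, for each multi-index $\gamma$ and small $\ve$,
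\begin{equation}\label{short}
|\pa^\gamma(u-\ve u_0)|\le C_\gamma\ve^2(1+t)\qquad\text{for }t\le\ve^{-1/2}.
\end{equation}

Let $\xi\in\R^3$ and $k=D^{-1}\xi$, and suppose that $k_\perp=k-(n\cdot k)n\ne0$. On a gradient $\nabla_xn=v\otimes k$ with $v\perp n$ the null Lagrangian vanishes, and
$$2{\mathcal W}=K_1(k\cdot v)^2+K_2\bigl((n\times k)\cdot v\bigr)^2+K_3(n\cdot k)^2|v|^2.$$
So the eigenvalues of $A^{ij}\xi_i\xi_j$ with respect to $g$ are
$$c(u,\xi)^2:=K_1|k_\perp|^2+K_3(n\cdot k)^2\quad\text{and}\quad K_2|k_\perp|^2+K_3(n\cdot k)^2.$$
Let $e(u,\xi)\in\R^2$ be the eigenvector which corresponds to $v=k_\perp$, normalized by $2c^2e\cdot ge=1$. Then $e(0,\omega)$ is parallel to $\omega'$, and
\begin{equation}\label{cu}
c(0,\xi)=|\xi|,\qquad c_u(0,\omega)=\frac{K_3-K_1}{\sqrt{K_1K_3}}\,\omega_3\omega'.
\end{equation}
If $K_1\ge K_2$, it follows that the solution is constant in a neighborhood of $\{s\ge M\}$.

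\begin{lm}\label{algebra}
Let $N=(-c,\xi)$ and $E=N\otimes e$. Then, with $\pa_uB(N)$ taken at fixed $N$,
\begin{gather}
e\cdot Q_0(u;E)=-\tfrac12e\cdot(e\cdot\pa_u)B(N)e=c\,(c_u\cdot e)\,e\cdot ge,\label{a1}\\
E\cdot\sA^0E=1,\qquad E\cdot\sA^jE=c_{\xi_j},\qquad E\cdot Q(u;E)=-\tfrac12c_u\cdot e.\label{a2}
\end{gather}
If $K_1>K_2$, then $\sA(N)\le0$, and its kernel is spanned by $E$.
\end{lm}
\begin{proof}
The first equality in \eqref{a1} is \eqref{Q}. For the second one, differentiate $B(N)e=0$ in $u$ in the direction $e$, and take the product with $e$. The normalization of $e$ gives the first identity in \eqref{a2} and, with \eqref{a1}, the third. The second follows by differentiating $\sA(N)E=0$ in $\xi$.

If $\theta\ne0$, the kernel of $\sA(-\theta,\xi)$ consists of the vectors $(-\theta,\xi)\otimes v$ with $B(-\theta,\xi)v=0$. Hence for $K_1>K_2$ the largest eigenvalue of $\xi_j\sA^j$ with respect to $\sA^0$ is $c$, and it is simple.
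\end{proof}

Next we describe $u_0$ near the cone of the splay waves.

\begin{lm}\label{radiation}
Let $K_1>K_2$. Locally in $(s,\omega)\in\R\times\{\omega'\ne0\}$, the function $tu_0$ is smooth in $(1/t,s,\omega)$ up to $1/t=0$. Its value $F(s,\omega)$ at $1/t=0$ vanishes for $s\ge M$, is parallel to $\omega'$, and satisfies
\begin{equation}\label{FH}
c_u(0,\omega)\cdot F_s(s,\omega)=-2H(s,\omega).
\end{equation}
\end{lm}
\begin{proof}
Put $\square_K=\pa_t^2-K\Delta_{x'}-K_3\pa_{x_3}^2$. By \eqref{lin} we have $\square_{K_1}\square_{K_2}u_0=0$. Hence $u_0=\sum_{l=0}^3\pa_t^lG(t)*g_l$, where $g_l\in C_0^\infty$ and $G$ is the forward fundamental solution of $\square_{K_1}\square_{K_2}$. The Fourier--Laplace transform shows that $G$ is the mean value over $K\in[K_2,K_1]$ of the forward fundamental solutions of $\square_K^2$. Each of these equals $(8\pi K\sqrt{K_3})^{-1}$ inside its light cone and vanishes outside. Integrating in $K$, we find that outside the cone of $\square_{K_2}$ the function $G$ is a constant multiple of
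$$\log\bigl(1+(t^2-|X|^2)_+/|X'|^2\bigr).$$

Let $X=(t+s)\omega-\bar X$ with $\bar X$ bounded. For large $t$ this point is outside that cone, and $t^2-|X|^2=tb$ with
$$b=2(\omega\cdot\bar X-s)-t^{-1}|s\omega-\bar X|^2.$$
So $tG$ is the product of $b_+$ and a smooth function of $(1/t,s,\omega,\bar X)$. Since $\nabla_{\bar X}b\ne0$, its integral against $g_l(\bar X)$ is smooth in $(1/t,s,\omega)$. Functions which are $t^{-1}$ times such a smooth function keep this form when $\pa_t$ is applied. This proves the first claim.

The horizontal curl of $u_0$ is annihilated by $\square_{K_2}$, so it vanishes at these points. Thus $F_s$, and hence $F$, is parallel to $\omega'$. Finally $\cF=K_1^{-1/2}\omega'\cdot F_s$, and \eqref{FH} follows from \eqref{cu}.
\end{proof}

\begin{lm}\label{choice}
Let $K_1\ne K_3$ and $(\dv'f_0,\dv'f_1)\not\equiv0$. Then $0<\tau_*<\infty$. Moreover, there are numbers $\tau_0>\tau_*$ arbitrarily close to $\tau_*$ for which one can find $a_0<M$, $\omega^0\in S^2$ with $(\omega^0)'\ne0$, and $c_1>0$ such that
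\begin{equation}\label{slope}
H(a_0,\omega^0)=\tau_0^{-1},\qquad H(a,\omega^0)\le\tau_0^{-1}-2c_1(a-a_0)\quad(a_0\le a\le M).
\end{equation}
\end{lm}
\begin{proof}
Let $d_l(s,\omega)$ be the Radon transform of $\dv'f_l$ in the variable $X$. Then $4\pi\cF=d_1-\pa_sd_0$ (see \cite[Section 6.2]{Ho97}). The two terms have opposite parity under $(s,\omega)\mapsto(-s,-\omega)$, and the Radon transform is injective. Thus $\cF\not\equiv0$, and $H\not\equiv0$. Each $d_l$ is the product of $\omega'$ and the $s$-derivative of a compactly supported function. Hence $H=0$ when $\omega'=0$, and $\int H\,ds=0$. It follows that $H$ has a positive maximum, attained in a direction $\omega^0$ with $(\omega^0)'\ne0$.

By Sard's theorem, $H(\cdot,\omega^0)$ has regular values $\tau_0^{-1}\in(0,\tau_*^{-1})$ arbitrarily close to $\tau_*^{-1}$. Let $a_0$ be the largest point at which such a value is taken. Then $H_s(a_0,\omega^0)<0$, and $H(a,\omega^0)<\tau_0^{-1}$ for $a>a_0$. Now \eqref{slope} follows by compactness.
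\end{proof}

\section{Approximate solutions}\label{App}
In this section and the next one we assume the hypotheses of Theorem~\ref{main}. We fix $\tau_0,a_0,\omega^0$ as in Lemma~\ref{choice}, and $\tau_1\in(\tau_0,2\tau_0)$. Aiming at a contradiction, we suppose that
\begin{equation}\label{contra}
T_\ve>\exp(\tau_1/\ve).
\end{equation}
For an integer $q\ge3$ to be chosen later, we put
$$m=2q+10,\qquad t_0=\ve^{-1/(m+5)},\qquad\kappa=t_0^{-1/4}.$$

For $t_0\le t\le\exp(\tau_1/\ve)$ we introduce a time variable $\sigma\in[\sigma_0,\sigma_1]$ by
$$\ve\log t=\zeta(\sigma):=2\tau_0\exp(-1/\sigma).$$
Here $\sigma_1$ is independent of $\ve$, and all derivatives of $\zeta$ are bounded on $(0,\sigma_1]$. We also put
$$\ell=\frac{\zeta'}{\ve}=\frac{\log t}{\sigma^2},\qquad h=(t\ell)^{-1/2},\qquad\ell_1=\ell+\frac{h'}h=\frac12\Bigl(\ell-\frac{\ell'}{\ell}\Bigr),$$
where primes on functions of $\sigma$ denote derivatives. Then $dt/d\sigma=h^{-2}$. Since $\ell'/\ell\le\sigma^{-2}$, we have $\ell_1\ge0$. Since $1/\sigma\le C\log(1/\ve)\le C\log t$, differentiating a power of $t$, $\ell$ or $h$ in $\sigma$ costs only a power of $\log t$. This is the reason for using $\sigma$ in place of $\ve\log t$.

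Let $\omega=\omega(y)$, $y\in\R^2$, be a chart of $S^2$ with $\omega(0)=\omega^0$. We work in the shrinking truncated cones
$$
{\mathcal D}_\sigma=\bigl\{(a,y);\ a_0\le a\le M,\ |y|\le\delta(1+a-a_0)+t^{-1/2}\bigr\}.
$$
Let $E^0(y)=E(0,\omega(y))$, and let $\Pi$ be the orthogonal complement of $E^0(0)$ in $\R^8$. We fix $\delta>0$ so small that, on these cones, $\omega'$ stays away from zero, $E^0$ is uniformly transversal to $\Pi$, and $H\le2/\tau_0$. By \eqref{slope} we may also assume that
\begin{equation}\label{slope2}
H(a_0,\omega(\bar y))-H(a,\omega(y))\ge c_1(a-a_0)
\end{equation}
for $a_0\le a\le M$, $|\bar y|\le2\delta$ and $|y-\bar y|\le\delta(a-a_0)$.

We use the coordinates $(\sigma,a,y)$ given by $X=r\omega(y)$, $r=t+\phi(\sigma,a,y)$, where $\phi$ solves the eikonal equation
\begin{equation}\label{eik}
1+\phi_t=c(u,\xi),\qquad\xi=\omega-r^{-1}\nabla_\omega\phi,\qquad\phi|_{\sigma=\sigma_0}=a.
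\end{equation}
As long as $J=\phi_a$ is positive, we have
\begin{equation}\label{chain}
\pa_\alpha=N_\alpha J^{-1}\pa_a+\bp_\alpha,\qquad N=(-c,\xi),\qquad\bp=(h^2\pa_\sigma,\ r^{-1}\nabla_\omega).
\end{equation}
We regard $\xi,c,e,N,E$ as smooth functions of $(y,u,\vartheta)$, where $\vartheta=\phi_y/r$. By \eqref{a2}, the derivative along the rays is
$$\cL=h^{-2}(\bp_0+c_{\xi_j}\bp_j)=h^{-2}(E\cdot\sA^\alpha E)\bp_\alpha .$$

We define new unknowns by
\begin{gather*}
\mu=\sqrt J,\qquad u=\frac\ve tU,\qquad\vartheta=h\psi,\qquad\pa u=\frac\ve tP,\\
P=\rho E+hz\quad(\rho\in\R,\ z\in\Pi),\qquad\nu=\mu\rho,\qquad V=\mu P,
\end{gather*}
and we collect them as $W=(\mu,\nu,V,U,\phi,\psi)$ and $\Xi=(\mu,\nu,\psi,z)$. The functions $\rho$ and $P$ will become unbounded, while $W$ and $z$ stay regular.

The approximate solution is given by $\psi^0=0$, $z^0=0$ and
\begin{equation}\label{approx}
\begin{gathered}
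\mu^0=1-\zeta H(a,\omega),\qquad V^0=\nu^0E^0=(-1,\omega)\otimes F_s(a,\omega),\\
\phi^0=M-\int_a^M(\mu^0)^2\,da',\qquad U^0=-\int_a^M\mu^0F_s\,da'.
\end{gathered}
\end{equation}
It does not depend on $\ve$, and $\nu^0$ does not depend on $\sigma$. A tilde denotes the difference from the approximate solution, as in $\widetilde W=W-W^0$. Both $\widetilde W$ and $z$ vanish near $a=M$. We write $Z=(\pa_\sigma,\pa_a,\pa_y)$ and $|f|_k=\sum_{|\gamma|\le k}|Z^\gamma f|$.

The symbol $\cO_k[w]$ stands for an expression $\Phi(\sigma,y,w)$, where $\Phi$ may depend on $\ve$ and each derivative of $\Phi$ is bounded by $Ct^{-k}(\log t)^C$ for $w$ in a bounded set. For instance, $u=\cO_1[W]$, $\vartheta=\cO_{1/2}[W]$, and the coefficients of $\bp$ are $\cO_1[W]$.

Finally we define two linear operators, acting on $\dot\Xi=(\dot\mu,\dot\nu,\dot\psi,\dot z)$:
\begin{align*}
\cM_0\dot\Xi={}&\cL\dot\nu+h^{-1}E\cdot\sA^\alpha\bigl(\nu E_\vartheta\bp_\alpha\dot\psi+\mu\bp_\alpha\dot z\bigr),\\
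\cM\dot\Xi={}&\sA(N)\Bigl(\dot z_a+\frac{2\nu}{hr}E_\vartheta\dot\mu_y\Bigr)\\
&+\sA^\alpha\Bigl(h^{-1}(\mu\bp_\alpha\dot\nu-\nu\bp_\alpha\dot\mu)E+\mu\nu E_\vartheta\bp_\alpha\dot\psi+\mu^2\bp_\alpha\dot z\Bigr).
\end{align*}
The next proposition shows that the equations contain no negative power of $\mu$.

\begin{prop}\label{system}
We have $\cL=\pa_\sigma+\cO_{1/2}[W]\cdot\pa_y$, and
\begin{align}
&\phi_a=\mu^2,\qquad U_a=\mu RV,\qquad V=\nu E^0+h\mu z+\cO_{1/2}[W],\label{s1}\\
&\psi_a=\frac{2\mu}{hr}\mu_y+\cO_{1/2}[W],\qquad\psi=\cO_{1/2}[\phi,\phi_y],\label{s2}\\
&\cL\mu=\tfrac12\zeta'c_u(0,\omega)\cdot RV+\cO_{1/2}[W],\label{s3}\\
&(\cL+\ell_1)\psi=\zeta'(\pa_y\omega_j)\,c_u(0,\omega)\cdot z_j+\cO_{1/2}[W,z],\label{s4}\\
&\cM_0\Xi=\cO_{1/2}[W,z],\qquad\cM\Xi=\cO_{1/2}[W,z],\label{s5}\\
&\nu_\sigma=\cO_{1/2}[W,z,Z\Xi],\qquad z_a=\cO_{1/2}[W,z,Z\Xi].\label{s6}
\end{align}
\end{prop}
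\begin{proof}
The form of $\cL$ follows from $c_\xi(0,\omega)=\omega$. Since $\omega\cdot\xi=1$, we have $RE=e$, and \eqref{chain} gives
\begin{equation}\label{du}
u_a=\frac\ve t\mu RV,\qquad\bp u=\frac{\ve h}t(z-N\otimes Rz).
\end{equation}
Since $\vartheta=\pa_y\log r$, we also have
\begin{equation}\label{dth}
\vartheta_a=\frac\mu r(2\mu_y-\mu\vartheta).
\end{equation}
These identities and the definitions prove \eqref{s1} and \eqref{s2}.

Differentiating \eqref{eik} in $a$, we obtain
\begin{equation}\label{Lmu}
\cL\mu=\frac12\zeta'c_u\cdot RV+\frac{\mu}{2h^2r^2}\,c_\xi\cdot\nabla_\omega\phi .
\end{equation}
The last term is $\mu\,\cO_{1/2}[W]$ because $\phi_y=rh\psi$. This proves \eqref{s3}. Differentiating \eqref{eik} in $y$, and using the symmetry of $\pa_y\vartheta$, we get
$$h^2\cL\vartheta=r^{-1}(-c\vartheta+c_y+c_u\cdot u_y),$$
where $c_y$ is taken at fixed $(u,\vartheta)$. For $u=0$ we have $c^2=1+|\xi-\omega|^2$, so $c_y=\cO_1[W]$. Moreover $u_y/r=(\pa_y\omega_j)\bp_ju$. Substituting $\vartheta=h\psi$ and \eqref{du}, we arrive at \eqref{s4}.

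We turn to \eqref{s5}. The system \eqref{first} reads
\begin{equation}\label{PP}
\cP P=\frac\ve tQ(u;V),\qquad\cP=\sA(N)\pa_a+\mu^2\cT,\qquad\cT=\sA^\alpha\bp_\alpha-t^{-1}\sA^0 .
\end{equation}
By $\sA(N)E=0$, \eqref{du} and \eqref{dth},
\begin{align*}
\sA(N)P_a&=\sA(N)(hz_a+\rho E_a),\qquad\rho E_a=\frac{2\nu}rE_\vartheta\mu_y+\cO_1[W],\\
\mu^2\bp P&=(\mu\bp\nu-\nu\bp\mu)E+h\mu\nu E_\vartheta\bp\psi+h\mu^2\bp z+\cO_1[W,z].
\end{align*}
Dividing \eqref{PP} by $h$, we obtain the equation for $\cM\Xi$.

Since $E^0\cdot\sA^j(0)E^0=\omega_j$ and $(\nabla_\omega)_j\omega_j=2$, we have $E^0\cdot\sA^j(0)(\nabla_\omega)_jE^0=1$. Hence the terms of size $\ell$ cancel in $h^{-2}E\cdot\cT E$, and
\begin{equation}\label{beta}
h^{-2}E\cdot\cT E=h^{-1}E\cdot\sA^\alpha E_\vartheta\bp_\alpha\psi+\cO_{1/2}[W,z].
\end{equation}
We take the product of \eqref{PP} with $h^{-2}\mu^{-1}E$. By \eqref{a2},
$$\mu\cL\rho+h^{-2}\nu E\cdot\cT E+h^{-2}\mu E\cdot\cT(hz)=-\tfrac12\zeta'\rho\nu\,c_u\cdot e+\cO_{1/2}[W,z].$$
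On the other hand, \eqref{Lmu} and $RV=\nu e+h\mu Rz$ give
$$\rho\cL\mu=\tfrac12\zeta'\rho\nu\,c_u\cdot e+\cO_{1/2}[W,z].$$
The two singular terms cancel in the sum, and \eqref{beta} yields the equation for $\cM_0\Xi$.

All coefficients of $\cM_0$ and $\cM$ are $\cO_{1/2}[W]$, apart from the terms $\dot\nu_\sigma$ and $\sA(N)\dot z_a$. As $\sA(N)$ is injective on $\Pi$, \eqref{s6} follows from \eqref{s5}.
\end{proof}

\begin{lm}\label{initial}
At $\sigma=\sigma_0$ we have $|\widetilde W|_m+|z|_m\le\kappa$.
\end{lm}
\begin{proof}
In this proof we call a quantity small if it is bounded by $Ct_0^{-1}(\log t_0)^C$ at $\sigma=\sigma_0$. First regard $U$ and $P$ as functions of $(\sigma,s,y)$. By Lemma~\ref{radiation}, \eqref{short} and $\ve t_0^{m+4}=t_0^{-1}$, the derivatives of $U-F$ and $P-(-1,\omega)\otimes F_s$ up to order $m+2$ are small. So are $\zeta$ and its derivatives.

By \eqref{cu}, the eikonal equation has the form
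$$\phi_\sigma=\zeta'c_u(0,\omega)\cdot U+\cO_1[U,\phi,\phi_y].$$
Induction on the number of $\sigma$-derivatives shows that $|\phi-a|_{m+1}$ is small. Therefore the derivatives up to order $m$ of $\tilde\mu$, $\tilde\nu$, $\widetilde V$, $\widetilde U$, $\tilde\phi$, $h\psi$ and $hz$ are small. Since $h^{-1}\le Ct^{1/2}(\log t)^C$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{Pf1}
Let ${\mathcal D}^S=\{(\sigma,a,y);\ \sigma_0\le\sigma\le S,\ (a,y)\in{\mathcal D}_\sigma\}$. We call $S\in(\sigma_0,\sigma_1]$ \emph{admissible} if \eqref{eik} has a smooth solution on ${\mathcal D}^S$ with $J>0$, $n_3>0$ and
\begin{equation}\label{boot}
|\widetilde W|_{m/2+2}+|z|_{m/2+2}\le\kappa^{1/2}.
\end{equation}
In this case $|u|+|\vartheta|\le C_0/t$, so the rays satisfy
\begin{equation}\label{ray}
|dy/dt|=|h^2\cL y|\le C_0t^{-2}.
\end{equation}
The radius of the cone decreases at the rate $t^{-3/2}/2$. Hence the rays cross the lateral boundary strictly outward. The theorem rests on the following improvement of \eqref{boot}.

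\begin{lm}\label{key}
There is an integer $q$ such that, for small $\ve$ and every admissible $S$,
$$|\widetilde W|_{m/2+2}+|z|_{m/2+2}\le C\kappa\qquad\text{in }{\mathcal D}^S.$$
\end{lm}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume \eqref{contra} with $\ve$ small. By Lemma~\ref{initial}, all $S$ close to $\sigma_0$ are admissible. Let $S^*$ be the supremum of the admissible times, and suppose that $S^*<\sigma_1$.

For each $a$, \eqref{eik} is a Hamilton--Jacobi equation with smooth coefficients, and its characteristics leave the domain. Its solution is bounded in $C^2$ for $\sigma<S^*$, so the method of characteristics extends it smoothly beyond $S^*$. By \eqref{contra}, $\pa u$ is bounded for our fixed $\ve$. Hence \eqref{Lmu} shows that $\cL\log\mu$ is bounded, and $J$ remains positive. By Lemma~\ref{key} and continuity, some $S>S^*$ is admissible, which is absurd.

Thus $S^*=\sigma_1$. As $\sigma\to\sigma_1$, the positivity of $\mu(\sigma,a_0,0)$ and \eqref{boot} give
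$$0\le1-\tau_1/\tau_0+\kappa^{1/2},$$
which is false for small $\ve$. Therefore $\ve\log T_\ve\le\tau_1$ for small $\ve$. Since $\tau_1$ can be taken arbitrarily close to $\tau_*$, we obtain \eqref{upper}.
\end{proof}

It remains to prove Lemma~\ref{key}. We fix an admissible $S$.

\subsection{The weights}
We put
$$\lambda=S-\sigma,\qquad\Omega^2=1+\frac{\lambda}{(\lambda+a-a_0)^2},\qquad
\|f\|^2=\int_{{\mathcal D}^S}\lambda^{2q}|f|^2\,d\sigma\,da\,dy.$$
We claim that
\begin{equation}\label{mulow}
\lambda+a-a_0\le C_0\mu.
\end{equation}
It suffices to consider a point where $\mu\le1/4$. There $\zeta H\ge1/2$, so $\zeta\ge\tau_0/4$ and $H\ge1/(4\tau_0)$.

Join $(a,y)$ by a segment to a point $(a_0,\bar y)\in{\mathcal D}_\sigma$ with $|y-\bar y|\le\delta(a-a_0)$. Since $\mu>0$ at that point, \eqref{slope2} and \eqref{boot} give $\mu\ge(c_1\tau_0/4-C\kappa^{1/2})(a-a_0)$. Next let the time increase to $S$, keeping $a$ fixed and shrinking $y$ in proportion to the radius of the cone. Along this curve $|dy/d\sigma|\le\kappa$, and hence
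$$d\mu/d\sigma\le-\zeta'H+C\kappa^{1/2}\le-1/C_0.$$
Since $\mu>0$ at its end, we get $\lambda\le C_0\mu$. This proves \eqref{mulow}.

From \eqref{mulow} and the definition of $\Omega$ we see that
\begin{equation}\label{weights}
\mu^{-1}\le C_0\lambda^{-1/2}\Omega\le C_0\lambda^{-1},\qquad|\pa_\sigma\Omega^2|\le\lambda^{-1}\Omega^2,\qquad\int_{a_0}^M\Omega^2da\le C_0 .
\end{equation}

\begin{lm}\label{transport}
Let $\Upsilon$ be one of $1$, $\lambda^{-1/2}$, $\Omega$, and let $L$ be one of $\pa_\sigma$, $\cL$, $\cL+\ell_1$. Then
$$q\|\lambda^{-1}\Upsilon f\|\le2\|\Upsilon Lf\|+C\sup_{\sigma=\sigma_0}|f|.$$
\end{lm}
\begin{proof}
Integrate $2\lambda^{2q-1}\Upsilon^2f\cdot Lf$ by parts. The lateral boundary term and the term with $\ell_1$ have a favorable sign. We have $-\pa_\sigma(\lambda^{2q-1}\Upsilon^2)\ge(2q-2)\lambda^{2q-2}\Upsilon^2$, and the divergence of $\cL$ is at most $C\kappa\le\lambda^{-1}$. Thus
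$$(2q-3)\|\lambda^{-1}\Upsilon f\|^2\le2\|\lambda^{-1}\Upsilon f\|\,\|\Upsilon Lf\|+C\sup_{\sigma=\sigma_0}|f|^2 ,$$
and $2q-3\ge q$.
\end{proof}

\begin{lm}\label{energy}
Let $\dot P$ be smooth on ${\mathcal D}^S$ and vanish near $a=M$. Write $\dot P=\mu^{-1}\hat\nu E+h\hat z$ with $\hat z\in\Pi$. If $q\ge C_0$, then
$$q\|\lambda^{-1/2}\mu\dot P\|^2+\|\Omega\hat z\|^2\le C_0\int_{{\mathcal D}^S}\lambda^{2q}h^{-2}|\dot P\cdot\cP\dot P|\,d\sigma\,da\,dy+C\sup_{\sigma=\sigma_0}|\dot P|^2 .$$
\end{lm}
\begin{proof}
We put $\dot p=\dot P/t$, so that $\sA^\alpha\pa_\alpha\dot p=t^{-1}\mu^{-2}\cP\dot P$, and
$$\Theta=\lambda^{2q}\Bigl(2+a-a_0-\frac{\lambda}{\lambda+a-a_0}\Bigr).$$
Then $\lambda^{2q}\le\Theta\le C_0\lambda^{2q}$, $\Theta_a=\lambda^{2q}\Omega^2$ and $-\Theta_\sigma\ge(2q-1)\lambda^{2q-1}$. We integrate
$$\pa_\alpha(\Theta\,\dot p\cdot\sA^\alpha\dot p)=\dot p\cdot\sA(d\Theta)\dot p+\Theta\,\dot p\cdot(\pa_\alpha\sA^\alpha)\dot p+2\Theta\,\dot p\cdot\sA^\alpha\pa_\alpha\dot p$$
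with respect to $dt\,dX=h^{-2}\mu^2r^2\,d\sigma\,da\,d\omega$. Since $d\Theta=h^2\Theta_\sigma dt+\mu^{-2}\Theta_aN$, Lemma~\ref{algebra} shows that the negative of the first term on the right controls the left-hand side of the assertion. The second term is absorbed for $q\ge C_0$, because
$$h^{-2}|\pa_\alpha\sA^\alpha|\le C_0|P|\le C_0\lambda^{-1}.$$

We still have to check that $\sA(\eta)\ge0$ for the outward conormal $\eta$ on the face $a=a_0$ and on the lateral boundary. On the face, $\eta=-N$, and Lemma~\ref{algebra} applies. On the lateral boundary,
$$\eta=d|y|-\delta\mu^{-2}N+\tfrac12t^{-3/2}dt.$$
By \eqref{ray} we have $|E\cdot\sA(d|y|)E|\le C_0t^{-2}$. Hence the value of the form $\sA(\eta)$ at $\theta E+w$, with $\theta\in\R$ and $w\in\Pi$, is at least
$$C_0^{-1}\bigl(|w|^2+t^{-3/2}\theta^2\bigr)-C_0t^{-2}\theta^2-C_0t^{-1}|w|(|\theta|+|w|).$$
This is non-negative for $t\ge t_0$.
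\end{proof}

\subsection{Estimates of the lower order terms}
We define
\begin{gather*}
\cX=\bigl\|\lambda^{-1/2}|\widetilde W|_m\bigr\|+\bigl\|\Omega|z|_m\bigr\|,\\
\cN_0=1+|\widetilde W|_m+|z|_{m-1},\qquad\cN=\cN_0+|z|_m.
\end{gather*}
The number $\cX$ is finite since $S$ is admissible. The letter $\cR$ will denote quantities bounded by $C\kappa(1+\cX)$. By \eqref{weights}, Lemma~\ref{initial}, and Lemma~\ref{transport} with $L=\pa_\sigma$ and $\Upsilon=1$,
\begin{equation}\label{NN}
\|\lambda^{-1/2}\cN_0\|+\|\Omega\cN\|\le C(1+\cX).
\end{equation}

When we differentiate the equations of Proposition~\ref{system} up to $m$ times, at most one factor in each product is not covered by \eqref{boot}. Moreover $t^{-1/2}(\log t)^C\le\kappa$. These two facts will be used without further mention. For instance, \eqref{s6} gives
\begin{equation}\label{low0}
|\tilde\nu_\sigma|_{m-1}+|z_a|_{m-1}\le C\kappa\cN .
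\end{equation}
We apply Lemma~\ref{transport} to the derivatives of $\tilde\nu$. For those of $z$ we integrate from $a$ to $M$, which keeps us in ${\mathcal D}_\sigma$, and use the last inequality in \eqref{weights}. The result is
\begin{equation}\label{low}
\bigl\|\lambda^{-1}|\tilde\nu|_{m-1}\bigr\|+\bigl\|\Omega|z|_{m-1}\bigr\|\le\cR .
\end{equation}

Now fix $|\gamma|\le m$, and put $\dot\Xi=(\dot\mu,\dot\nu,\dot\psi,\dot z)=Z^\gamma(\tilde\mu,\tilde\nu,\psi,z)$. From \eqref{s5} and \eqref{s2} we get
\begin{equation}\label{dotM}
|\cM_0\dot\Xi|+|\cM\dot\Xi|\le C\kappa\cN,\qquad\Bigl|\dot\psi_a-\frac{2\mu}{hr}\dot\mu_y\Bigr|\le C\kappa\cN_0 .
\end{equation}
Here the only commutator without a small coefficient is $[Z^\gamma,\sA(N)]z_a$, and it is estimated by \eqref{low0}.

By \eqref{FH} we have $\mu^0_\sigma=\frac12\zeta'c_u(0,\omega)\cdot RV^0$. Hence \eqref{s1}, \eqref{s3} and \eqref{s4} yield
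\begin{align*}
|Z^\gamma\widetilde V|+|\cL\dot\mu|&\le C_0(|\dot\nu|+h\mu|\dot z|)+C|\tilde\nu|_{m-1}+C\kappa\cN_0,\\
|(\cL+\ell_1)\dot\psi|&\le C_0|\dot z|+C|z|_{m-1}+C\kappa\cN .
\end{align*}
In the second line the commutator with $\ell_1$ has been estimated by the second identity in \eqref{s2}. We put
$$Y_1=\bigl\|\lambda^{-1/2}(|\dot\nu|+h\mu|\dot z|)\bigr\|,\qquad Y_2=\|\Omega\dot z\|.$$
Then \eqref{NN}, \eqref{low} and Lemma~\ref{transport} give
\begin{align}
\|\lambda^{-1/2}Z^\gamma\widetilde V\|+\|\lambda^{-1/2}\cL\dot\mu\|+q\|\lambda^{-3/2}\dot\mu\|&\le C_0Y_1+\cR,\label{T1}\\
q\|\lambda^{-1}\Omega\dot\psi\|&\le C_0Y_2+\cR .\label{T2}
\end{align}

\subsection{Estimates of the energy}
We apply Lemma~\ref{energy} to the good unknown
$$\dot P=\dot\rho E+h(\dot z+\rho E_\vartheta\dot\psi),\qquad\dot\rho=\frac{\mu\dot\nu-\nu\dot\mu}{\mu^2}.$$
Let $\hat\nu,\hat z$ be as in that lemma, and put $I_1=\|\lambda^{-1/2}\mu\dot P\|$ and $I_2=\|\Omega\hat z\|$. Since $E$ is transversal to $\Pi$, we have $|\hat\nu|\le C_0\mu|\dot P|$ and
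$$|\dot\nu|+h\mu|\dot z|\le C_0\bigl(\mu|\dot P|+\lambda^{-1}|\dot\mu|+h|\dot\psi|\bigr),\qquad|\dot z|\le|\hat z|+C_0\lambda^{-1}|\dot\psi|.$$
For $q\ge C_0$, \eqref{T1} and \eqref{T2} therefore imply
\begin{equation}\label{YI}
Y_1\le C_0I_1+\cR,\qquad Y_2\le C_0I_2+\cR .
\end{equation}

We next compute $\cP\dot P$. We have
\begin{align*}
\sA(N)\dot P_a&=\sA(N)\bigl(h\dot z_a+h\rho E_\vartheta\dot\psi_a+h(\rho E_\vartheta)_a\dot\psi+\dot\rho E_a\bigr),\\
\mu^2\bp\dot\rho&=\mu\bp\dot\nu-\nu\bp\dot\mu+O\bigl(t^{-1}(|\dot\nu|+\mu^{-1}|\dot\mu|)\bigr).
\end{align*}
Here $|(\rho E_\vartheta)_a|\le C_0\mu^{-2}$, and $|E_a|\le C_0\mu/t$ by \eqref{du} and \eqref{dth}. We replace $\dot\ps{}$\relax
\unskip$\dot\psi_a$ by means of \eqref{dotM}, with an error $O(h\kappa\mu^{-1}\cN_0)$. Then the terms of $\cP\dot P$ which contain derivatives of $\dot\Xi$ add up to $h\cM\dot\Xi$. The remaining terms of $\mu^2\cT\dot P$ are $O(t^{-1}(|\dot\Xi|+\mu^{-1}|\dot\mu|))$. Consequently
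\begin{equation}\label{P1}
h^{-1}|\cP\dot P|\le C_0\mu^{-2}|\dot\psi|+C\kappa(\cN+\mu^{-1}\cN_0).
\end{equation}

For the component along $E$ we have
$$h^{-2}\mu^{-1}E\cdot\cP\dot P=\mu\cL\dot\rho+\mu\dot\rho\,h^{-2}E\cdot\cT E+h^{-2}\mu E\cdot\cT\bigl(h\dot z+h\rho E_\vartheta\dot\psi\bigr),$$
where
$$\mu\cL\dot\rho=\cL\dot\nu-\rho\cL\dot\mu-\dot\mu\cL\rho-\dot\rho\cL\mu .$$
The terms with derivatives of $\dot\nu$, $\dot z$ and $\dot\psi$ add up to $\cM_0\dot\Xi$. By \eqref{beta} we have $h^{-2}|E\cdot\cT E|\le C\kappa$. The undifferentiated terms coming from $h\dot z+h\rho E_\vartheta\dot\psi$ are bounded by $C\kappa(|\dot z|+\mu^{-1}|\dot\psi|)$. Hence \eqref{dotM} gives
\begin{equation}\label{P2}
\begin{split}
h^{-2}\mu^{-1}|E\cdot\cP\dot P|\le{}&C_0\mu^{-1}\bigl(|\cL\dot\mu|+|\dot\nu|+\mu^{-1}|\dot\mu|\bigr)\\
&+C\kappa(\cN+\mu^{-1}\cN_0).
\end{split}
\end{equation}

Now $h^{-2}|\dot P\cdot\cP\dot P|$ is at most $|\hat z|$ times \eqref{P1} plus $|\hat\nu|$ times \eqref{P2}. The most singular term is the first one in \eqref{P1}. By \eqref{weights} we have $\mu^{-2}\le C_0\lambda^{-1}\Omega^2$, so \eqref{T2} and \eqref{YI} yield
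$$\int_{{\mathcal D}^S}\lambda^{2q}\mu^{-2}|\hat z||\dot\psi|\le C_0I_2\|\lambda^{-1}\Omega\dot\psi\|\le\frac{C_0}qI_2^2+\cR I_2 .$$
By \eqref{T1} and \eqref{YI}, the first term in \eqref{P2} contributes at most $C_0I_1^2+\cR I_1$. The terms with the factor $\kappa$ contribute at most $\cR(I_1+I_2)$. To see this, use \eqref{NN} together with $\mu^{-1}\le C_0\lambda^{-1/2}\Omega$ in \eqref{P1}, and with $\mu^{-1}\le C_0\lambda^{-1}$ in \eqref{P2}. Lemmas~\ref{energy} and~\ref{initial} thus lead to
$$qI_1^2+I_2^2\le C_0I_1^2+\frac{C_0}qI_2^2+\cR(I_1+I_2)+C\kappa^2 .$$

None of the constants $C_0$ depends on $q$ or $m$. Indeed, they involve only first derivatives of $W$ and $z$, which \eqref{boot} bounds in terms of $W^0$. We can therefore fix $q$ so large that the first two terms on the right are absorbed. It follows that $I_1+I_2\le\cR$.

By \eqref{YI}, \eqref{T1} and \eqref{T2}, summed over $|\gamma|\le m$, the contributions of $\tilde\mu$, $\tilde\nu$, $\widetilde V$, $\psi$ and $z$ to $\cX$ are at most $\cR$. The same holds for $\tilde\phi$ and $\widetilde U$, since \eqref{s1} and \eqref{approx} give
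$$|\tilde\phi|_m+|\widetilde U|_m\le C\int_a^M\bigl(|\tilde\mu|_m+|\widetilde V|_m\bigr)\,da'.$$
Thus $\cX\le C\kappa(1+\cX)$, and for small $\ve$ we conclude that
\begin{equation}\label{top}
\cX\le C\kappa .
\end{equation}

\subsection{Pointwise estimates}
The weight in \eqref{top} vanishes at $\sigma=S$, but it can be removed by integrating in time. Let $f=Z^\gamma(\widetilde W,z)$ with $|\gamma|\le m-q-1$. The cones decrease in time, so Taylor's formula and Lemma~\ref{initial} give
$$|f(\sigma,a,y)|\le C\kappa+\int_{\sigma_0}^\sigma(\sigma-\sigma')^q\,|\pa_\sigma^{q+1}f(\sigma',a,y)|\,d\sigma'$$
on ${\mathcal D}_\sigma$. Since $\sigma-\sigma'\le S-\sigma'$, it follows from \eqref{top} that $\|f(\sigma)\|_{L^2({\mathcal D}_\sigma)}\le C\kappa$. The embedding $H^2({\mathcal D}_\sigma)\subset L^\infty({\mathcal D}_\sigma)$ holds uniformly in $\sigma$ and $\ve$. Hence
$$|\widetilde W|_{m-q-3}+|z|_{m-q-3}\le C\kappa .$$
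As $m-q-3=m/2+2$, Lemma~\ref{key} is proved.\qed

\section{Proof of Theorem~\ref{sharp}}\label{Pf2}
By uniqueness, the solution is equivariant under the reflections in all planes containing the $x_3$-axis. Every point lies in such a plane, and $n\cdot\curl n$ changes sign under a reflection. Hence $n\cdot\curl n=0$. The term with $K_2$ in the energy is quadratic in this quantity, so it does not contribute to \eqref{eq}. Thus the solution and its lifespan are independent of $K_2$.

The horizontal curl of $f_j$ vanishes and $f_j$ has compact support, so $\dv'f_j\equiv0$ only if $f_j\equiv0$. Taking $K_2=K_1/2$, we obtain \eqref{upper} from Theorem~\ref{main}.

For the lower bound we take $K_2=K_1$ and use the method of \cite{Ho87,Jo}. Now \eqref{second} has the form
$${\mathcal E}(u)=\square u+b^{\alpha\beta}(u)\pa_\alpha\pa_\beta u-Q_0(u;\pa u)=0,$$
where $\square=\pa_t^2-\Delta_X$, and the matrices $b^{\alpha\beta}=b^{\beta\alpha}$ are symmetric and vanish at $u=0$.

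In this section $|f|_k=\sum_{|\gamma|\le k}|\Gamma^\gamma f|$, where $\Gamma$ consists of the generators of translations, Lorentz transformations and dilations. We recall that
\begin{equation}\label{KS}
\jb{s}|\pa f|\le C|f|_1,\qquad(1+t+r)\jb{s}^{1/2}|f|\le C\bigl\||f|_2\bigr\|_{L^2},
\end{equation}
where $\jb{s}=(1+s^2)^{1/2}$ (see \cite[Chapter VI]{Ho97}). We also need Lindblad's inequality \cite{Li}:
\begin{equation}\label{Hardy}
\|\jb{s}^{-1}f\|_{L^2}\le C\|\pa f\|_{L^2}\qquad\text{if $f=0$ for $s\ge M$.}
\end{equation}

The free wave $u_0$ has a radiation field $F\in C_0^\infty(\R\times S^2)$. Both vanish for $|s|\ge M$, and $|u_0-r^{-1}F|_k\le C_kt^{-2}$ for large $t$ (see \cite[Section 6.2]{Ho97}). By symmetry $F$ is parallel to $\omega'$, and \eqref{FH} holds as before.

Fix $\bar\tau\in(0,\tau_*)$, and consider \eqref{approx} for all $(a,\omega)\in\R\times S^2$, with $\zeta$ replaced by $\tau\in[0,\bar\tau]$. Since $\mu^0\ge1-\bar\tau/\tau_*$, the relation $\cU(\tau,\phi^0,\omega)=U^0$ defines a smooth function $\cU(\tau,s,\omega)$. It equals $F$ at $\tau=0$, is parallel to $\omega'$, and vanishes for $s\ge M$. Its derivative $\cU_s$ has compact support. From $\cU_s=F_s/\mu^0$ and $\phi^0_\tau=c_u\cdot\cU$, where $c_u=c_u(0,\omega)$, we obtain the Hunter--Saxton equation
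\begin{equation}\label{HS}
\cU_{\tau s}+(c_u\cdot\cU)\,\cU_{ss}+\tfrac12(c_u\cdot\cU_s)\,\cU_s=0.
\end{equation}

The profile $\cU$ does not decay as $s\to-\infty$, so we use two cut-off functions, as Katayama and Kubo \cite[Section 4]{KK} do. Let $\chi_1=1$ on $[0,1]$ and $\chi_1=0$ on $[2,\infty)$. Let $\chi_2=0$ on $[0,1/2]$ and $\chi_2=1$ on $[3/4,\infty)$. We define
$$v=\chi_2(r/t)\,\frac\ve r\,\cU(\ve\log t,s,\omega),\qquad u_1=\chi_1(\ve t)\,\ve u_0+\bigl(1-\chi_1(\ve t)\bigr)v$$
for $t\le\bar T:=\exp(\bar\tau/\ve)$. Then $|u_1|_k\le C_k\ve(1+t)^{-1}$. We claim that
\begin{equation}\label{res}
\int_0^{\bar T}\bigl\||{\mathcal E}(u_1)|_8\bigr\|_{L^2}\,dt\le C\ve^{3/2}.
\end{equation}

Let $t\ge1/\ve$ and $N=(-1,\omega)$. Up to terms which are $O(\ve t^{-3})$ together with their $\Gamma$-derivatives, ${\mathcal E}(v)$ equals
$$\frac{\ve^2}{r^2}\Bigl\{-2\,\cU_{\tau s}+(\cU\cdot\pa_u)B(N)\big|_{u=0}\,\cU_{ss}-Q_0(0;N\otimes\cU_s)\Bigr\}.$$
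For $\omega'\ne0$, the expression in braces is invariant under the reflection in the plane spanned by $\omega$ and the $X_3$-axis. Hence it is parallel to $e(0,\omega)$. Its product with $e(0,\omega)$ vanishes by \eqref{a1} and \eqref{HS}, so it is identically zero. Therefore $\||{\mathcal E}(v)|_8\|_{L^2}\le C\ve t^{-3/2}$, which settles the part $t\ge2/\ve$ of \eqref{res}.

For $t\le2/\ve$, the nonlinear terms of ${\mathcal E}(u_1)$ and their $\Gamma$-derivatives are $O(\ve^2(1+t)^{-2}\jb{s}^{-2})$ by \eqref{KS}. They contribute $O(\ve^2|\log\ve|)$. The term $\square u_1$ vanishes for $t\le1/\ve$. For $1/\ve\le t\le2/\ve$ we have
$$|v-\ve u_0|_k\le C_k\ve^3|\log\ve|,\qquad|\square v|_k\le C_k\ve^4 ,$$
and hence $|\square u_1|_8\le C\ve^4(1+|\log\ve|\jb{s}^{-1})$. This contributes $O(\ve^{3/2})$, and \eqref{res} follows.

The difference $w=u-u_1$ vanishes for $s\ge M$ and satisfies
\begin{equation}\label{weq}
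\begin{split}
\bigl(\square+b^{\alpha\beta}(u)\pa_\alpha\pa_\beta\bigr)w={}&\bigl(b^{\alpha\beta}(u_1)-b^{\alpha\beta}(u)\bigr)\pa_\alpha\pa_\beta u_1\\
&+Q_0(u;\pa u)-Q_0(u_1;\pa u_1)-{\mathcal E}(u_1).
\end{split}
\end{equation}
Put $Y(t)=\||\pa w|_8\|_{L^2}$ and $[f]_k=|\pa f|_k+\jb{s}^{-1}|f|_k$. Then $Y(0)\le C\ve^2$. Suppose that $Y\le\ve$ on $[0,T]$ for some $T<\min\{T_\ve,\bar T\}$. By \eqref{KS} and an integration in $r$,
$$[w]_6\le C\ve(1+t)^{-1}\jb{s}^{-1/2},\qquad|u|_6\le C\ve .$$

We commute \eqref{weq} with $\Gamma^\gamma$ for $|\gamma|\le8$. Outside the principal term, $\pa^2w$ carries at most seven vector fields. By \eqref{KS} we have $|f|_k|\pa^2\hat f|_l\le C[f]_k[\hat f]_{l+1}$ for any functions $f$ and $\hat f$. Hence
$$\bigl|\bigl(\square+b^{\alpha\beta}(u)\pa_\alpha\pa_\beta\bigr)\Gamma^\gamma w\bigr|\le C\bigl([u_1]_9+[w]_5\bigr)[w]_8+C|{\mathcal E}(u_1)|_8 .$$
Since $|\pa u|\le C\ve(1+t)^{-1}$, the energy inequality, \eqref{Hardy} and \eqref{res} give
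$$Y(t)\le C\ve^{3/2}+C\ve\int_0^t\frac{Y(t')}{1+t'}\,dt'.$$
As $\ve\log(1+\bar T)$ is bounded, Gronwall's lemma yields $Y\le C\ve^{3/2}$ on $[0,T]$. By continuity and the local existence theorem, $T_\ve\ge\bar T$ for small $\ve$. Letting $\bar\tau\to\tau_*$, we obtain $\liminf_{\ve\to+0}\ve\log T_\ve\ge\tau_*$, and Theorem~\ref{sharp} is proved.\qed

\end{document}
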